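\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\newcommand{\cL}{\mathcal L}
\newcommand{\MM}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\bdn}{\operatorname{bdn}}

\begin{document}

\title{Generic expansions without the tree property of the second kind}
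\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a generic combination of NTP$_2$ theories is again NTP$_2$. Let $T$ be an interpolative fusion of theories $T_i$ over a strongly minimal reduct, such as a pure set, a vector space or an algebraically closed field. Then $T$ is NTP$_2$ if and only if every $T_i$ is NTP$_2$ and either each $T_i$ adds few algebraic elements to the reduct, or all but one of the $T_i$ add no forking. These conditions are sufficient over any stable reduct with weak elimination of imaginaries. It follows that a generic predicate preserves NTP$_2$ in every theory that eliminates $\exists^\infty$. We also characterize the theories that remain NTP$_2$ after adding a generic order or a generic subspace, and we give an additive bound on burden.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper connects the preservation theorems for NTP$_2$ in dense-codense and generic expansions \cite{BK,BEV,Ch} with the interpolative fusions of Kruckman, Tran and Walsberg \cite{KTW1,KTW2}. We start from theories $T_i$ with a common reduct $T_0$, and we put their structures on one set, as independently as $T_0$ allows. Generic predicates, generic orders, generic submodules and independent valuations are all of this form. Our goal is to decide, by looking at the $T_i$ one at a time, whether the resulting theory is NTP$_2$.

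The question has so far been treated construction by construction, and the answers go both ways. Berenstein, d'Elb\'ee and Vassiliev \cite{BEV} prove that a generic submodule preserves NTP$_2$ for expansions of a vector space in which algebraic closure is the linear span. Fields with several independent valuations or orders are NTP$_2$ by work of Johnson \cite{Jo} and Montenegro \cite{Mo}. In contrast, an algebraically closed field of positive characteristic with a generic additive subgroup has TP$_2$ \cite{dE}. Even the generic predicate of Chatzidakis and Pillay \cite{ChPi} has caused difficulty. A preservation theorem is stated in \cite[Theorem 7.3]{Ch}, but \cite{BEV} observe that its proof seems incomplete, and they prove the case where algebraic closure is a linear span. For general fusions over a stable reduct, \cite{KTW2} shows that NSOP$_1$ is preserved under mild hypotheses, and that simplicity is preserved under stronger hypotheses on algebraic closure. Preservation of other tree properties by particular expansions is studied in \cite{AKLL,Chi,Kim}.

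Two conditions turn out to govern NTP$_2$. We call $T_i$ \emph{thin} over $T_0$ if the algebraic closure of a model and a finite tuple is generated over that model, in the sense of $T_0$, by at most $|T_i|$ elements. We call $T_i$ \emph{random} over $T_0$ if it is simple and has the same forking as $T_0$. Our main result, Theorem \ref{main}, is the following equivalence.

\begin{quote}
\emph{An interpolative fusion of theories $T_i$ over a strongly minimal theory $T_0$ is NTP$_2$ if and only if all the $T_i$ are NTP$_2$ and either all of them are thin, or all but one of them are random.}
\end{quote}

The two alternatives are modelled on the sufficient conditions for simplicity in \cite{KTW2} and on the criterion for simplicity in \cite{dE}. Thinness is more permissive than asking that algebraic closure be disintegrated relative to $T_0$, and this is needed for the converse: trees are thin but not disintegrated.

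Section \ref{first} illustrates both conditions with a generic order. In Section \ref{basics} we describe types in a fusion, following \cite{KTW2}, and isolate a uniqueness property of amalgams in $T_0$. In Section \ref{pres} we prove that either alternative implies NTP$_2$, assuming only that $T_0$ is stable with weak elimination of imaginaries. As in \cite{CH,Jo,Mo}, we choose a row of an array along which types are consistent in each reduct, and then amalgamate. The main work is to make the solutions found in the different reducts agree in $T_0$. In Section \ref{converse} we prove the converse for strongly minimal $T_0$. We do not obtain a converse over an arbitrary stable reduct. Section \ref{examples} contains the applications.

\section{A first example: a generic order}\label{first}

A formula $\varphi(x,y)$ has \emph{$k$-TP$_2$} if there are parameters $(a_{r,j})_{r,j<\omega}$ such that every row $\{\varphi(x,a_{r,j}):j<\omega\}$ is $k$-inconsistent and every path $\{\varphi(x,a_{r,f(r)}):r<\omega\}$, for $f:\omega\to\omega$, is consistent. A theory has TP$_2$ if some formula has $2$-TP$_2$. It is equivalent to ask that some formula have $k$-TP$_2$ for some $k$ (see \cite{Ch}). Otherwise the theory is NTP$_2$.

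Let $(K,<)$ be an existentially closed field with a linear order, with no compatibility required between the two. If $a_0,\dots,a_{n-1}$ are distinct, then the line $\{(x+a_0,\dots,x+a_{n-1}):x\in K\}$ meets every product of open intervals. Choose distinct elements $a_r$ and disjoint intervals $(c_j,d_j)$. The formulas
\[c_j<x+a_r<d_j\]
then witness TP$_2$.

This argument takes one ingredient from each side. The field produces, from a single $x$, arbitrarily many new elements $x+a_r$. The order provides an infinite set that divides, in which each of these elements can be placed separately.

Removing either ingredient destroys the argument. A generic predicate has no infinite dividing set to offer. On the other side, replace the field by a dense meet-tree. There are still many terms $x\wedge a_r$, but over a model they take at most one new value. We will see that both modified theories are NTP$_2$.

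\section{Fusions: back-and-forth and first properties}\label{basics}

Let $I$ be a nonempty set with $0\notin I$. Let $(\cL_i)_{i\in I}$ be languages containing $\cL_0$, with $\cL_i\cap\cL_j=\cL_0$ for $i\ne j$, and put $\cL=\bigcup_i\cL_i$. Let $T$ be a complete $\cL$-theory with infinite models. We write $T_i$ for its reduct to $\cL_i$, and we may assume $|I|\le|T|$.

\begin{defn}[\cite{KTW1}]
An $\cL$-structure is \emph{interpolative} if the following holds. Whenever $J\subseteq I$ is finite and $X_i$ ($i\in J$) are $\cL_i$-definable sets with empty intersection, there are $\cL_0$-definable sets $Y_i\supseteq X_i$ with empty intersection. Parameters are allowed throughout. We say that $T$ is an \emph{interpolative fusion of the $T_i$ over $T_0$} if all its models are interpolative.
\end{defn}

\begin{fact}[\cite{KTW1}]\label{companion}
If each $T_i$ is model complete, then the interpolative models of $\bigcup_iT_i$ are exactly its existentially closed models. In particular, every completion of a model companion of $\bigcup_iT_i$ is an interpolative fusion.
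\end{fact}

From now on $T$ is an interpolative fusion, $\MM$ is a saturated monster model of $T$, and $T_0$ is stable.

\begin{nota}
We write $\tp_i$ and $\acl_i$ for types and algebraic closure in $\cL_i$, and $\tp$ for types in $\cL$. The symbol $\ind$ and the word \emph{independent} refer to forking in $T_0$, unless we say otherwise. A set is \emph{closed} if it is closed under every $\acl_i$, and $\cl(A)$ is the least closed set containing $A$. Sets are enumerated when we take their types.
\end{nota}

\begin{defn}\label{thinrandom}
Let $i\in I$.
\begin{enumerate}
\item $T_i$ is \emph{thin} (over $T_0$) if for every $M\models T_i$ and every finite tuple $b$ there is a set $X$ with $|X|\le|T_i|$ and $\acl_i(Mb)=\acl_0(MX)$.
\item $T_i$ is \emph{random} (over $T_0$) if it is simple and, over every set containing a model of $T_i$, forking independence in $T_i$ coincides with $\ind$.
\end{enumerate}
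\end{defn}

If $T_i$ is random and $C$ contains a model, then $\acl_i(C)=\acl_0(C)$, since a tuple is algebraic over $C$ exactly when it is independent from itself over $C$. So random theories are thin.

In the rest of this section and in Section \ref{pres} we assume:
\begin{enumerate}
\item[$(\dagger)$] $T_0$ is stable and weakly eliminates imaginaries, possibly after naming a small model.
\end{enumerate}
Every strongly minimal theory satisfies $(\dagger)$, because a strongly minimal theory with infinite $\acl(\emptyset)$ weakly eliminates imaginaries (Lascar and Pillay). If necessary, we add to $\cL_0$ constants for a small elementary submodel of $\MM$. This does not affect interpolation, NTP$_2$ or burden, and it preserves thinness and randomness. Thus $\cL_0$-types over $\acl_0$-closed sets are stationary.

The next two lemmas are essentially in \cite{KTW2}. We include proofs since everything else rests on them.

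\begin{lem}\label{joint}
Let $A$ be closed. For $i\in I$ let $p_i(x)$ be a complete $\cL_i$-type over $A$, and suppose that all the $p_i$ have the same restriction $p_0$ to $\cL_0$. Then $\bigcup_ip_i$ is consistent.
\end{lem}

\begin{proof}
Let $\mathfrak p$ be the global nonforking extension of $p_0$. We first show that $\mathfrak p\cup p_i$ is consistent for each $i$.

Let $C_0$ be the set of global $\cL_0$-types consistent with $p_i$, and enumerate the $\cL_0$-formulas as $\delta_\alpha(x,y)$. Let $C_{\alpha+1}$ consist of the types in $C_\alpha$ whose $\delta_\alpha$-part has the largest Cantor--Bendixson rank attained on $C_\alpha$. At limits take intersections. By stability these ranks are finite. So each $C_\alpha$ is closed and nonempty, and only finitely many $\delta_\alpha$-types occur in $C_{\alpha+1}$. Each $C_\alpha$ is invariant under the $\cL_i$-automorphisms fixing $A$.

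Take $\mathfrak q\in\bigcap_\alpha C_\alpha$. The canonical parameter of its $\delta_\alpha$-definition has a finite orbit under these automorphisms. By weak elimination of imaginaries, it is $\cL_0$-definable over $\acl_i(A)=A$. Hence $\mathfrak q$ is definable over $A$, and $\mathfrak q=\mathfrak p$.

Now suppose that finitely many formulas $\varphi_i\in p_i$ have no common solution. Interpolation gives $\cL_0$-definable sets $Y_i\supseteq\varphi_i(\MM)$ with empty intersection. By the above, each $Y_i$ belongs to $\mathfrak p$, which is impossible.
\end{proof}

\begin{lem}\label{types}
If $A$ is closed and $\tp_i(A)=\tp_i(A')$ for all $i\in I$, then $\tp(A)=\tp(A')$.
\end{lem}

\begin{proof}
The set $A'$ is also closed. Consider the bijections between small closed sets that are $\cL_i$-elementary for every $i$. They are isomorphisms of $\cL$-substructures, so it suffices to show that they form a back-and-forth system. Let $f:A\to A'$ be one of them, let $b\in\MM$, and put $B=\cl(Ab)$. The types $f(\tp_i(B/A))$ agree on $\cL_0$, so by Lemma \ref{joint} they have a common realization $B'$. The map $B\to B'$ extends $f$ and belongs to the system. The other direction is symmetric.
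\end{proof}

To apply Lemma \ref{joint} we need a way of recognizing that two tuples have the same $\cL_0$-type. We use the following standard property of stable theories.

\begin{fact}[{see \cite[Lemma 1.5]{dPKM}}]\label{unique}
Let $N\models T_0$. Let $(B_1,B_2,B_3)$ and $(B_1',B_2',B_3')$ be triples of supersets of $N$, each triple independent over $N$. Suppose that $h$ fixes $N$, sends each $B_l$ onto $B_l'$, and is defined and $\cL_0$-elementary on each of the three sets $\acl_0(B_lB_m)$, $l<m$. Then $h$ is $\cL_0$-elementary on their union.
\end{fact}

\begin{defn}
Let $N\subseteq A_j\subseteq R$ ($j<k$) be $\acl_0$-closed sets, with $N\models T_0$ and with the $A_j$ independent over $N$. A \emph{free system} over these sets is a tuple $(Y,E_0,\dots,E_{k-1})$ of $\acl_0$-closed sets such that $N\subseteq Y$, $YA_j\subseteq E_j$, and
\[Y\ind_NR,\qquad E_j\ind_{YA_j}RE_0\dots E_{j-1}\quad(j<k).\]
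\end{defn}

\begin{lem}\label{free}
The $\cL_0$-type of a free system over $R$ is determined by the types $\tp_0(YE_j/A_j)$, $j<k$.
\end{lem}

\begin{proof}
Take two free systems for which these types agree, and let $h_j:E_j\to E_j'$ be the corresponding elementary maps. They agree on $Y$, and $h_j$ fixes $A_j$. Put $F_j=\acl_0(YA_j)$ and $B_j=\acl_0(A_0\dots A_j)$.

We show by induction that $g_j=\bigcup_{l\le j}h_l|F_l$ is elementary over $B_j$. This is clear for $j=0$. For $j>0$, extend $g_{j-1}\cup\mathrm{id}_{B_{j-1}}$ to an elementary map on $\acl_0(YB_{j-1})$. Apply Fact \ref{unique} to the triple $(Y,B_{j-1},A_j)$, using this map, $h_j|F_j$ and $\mathrm{id}_{B_j}$. The three maps are compatible because their domains intersect in $Y$, $B_{j-1}$ and $A_j$.

In both systems $F_0\dots F_{k-1}\ind_{B_{k-1}}R$. By stationarity, $g_{k-1}$ is elementary over $R$. Finally, $E_j$ is independent over $F_j$ from $R$, from all the $F_l$ and from $E_0,\dots,E_{j-1}$, taken together. So stationarity allows us to adjoin the maps $h_j$ one after another.
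\end{proof}

\section{Preservation of NTP$_2$}\label{pres}

We keep the assumption $(\dagger)$. We may suppose that $\MM$ is the reduct of a saturated structure with Skolem functions, in a language $\cL^{\Sk}$ of size $|T|$. These functions are only an auxiliary device and are not part of the fusion. We write $\Sk(A)$ for the Skolem hull of $A$. In this section \emph{indiscernible} means $\cL^{\Sk}$-indiscernible. Recall that a sequence which is indiscernible over a set is indiscernible over its algebraic closure.

Let $\Xi=\Xi_-+\Q+\Xi_+$, where $\Xi_-$ and $\Xi_+$ are copies of $\Q$, which we call the \emph{tails}. A \emph{row} over a set $M_0$ is an $M_0$-indiscernible sequence $(a_j)_{j\in\Xi}$. To a row we attach the models
\[N=\Sk(M_0,a_j:j\in\Xi_-\cup\Xi_+),\qquad A_s=\Sk(N,a_j:j\in s)\]
for finite $s\subseteq\Q$. They are enumerated by Skolem terms, and we write $A_j$ for $A_{\{j\}}$. If $s<s'$, then $\tp(A_s/A_{s'})$ is finitely satisfiable in $N$, as one sees by moving the indices in $s$ far enough to the right in $\Xi_-$. In particular $A_s\ind_NA_{s'}$.

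In a stable theory, a Morley sequence over $N$ that is indiscernible over $Y$ is independent from $Y$ over $N$. Applying this to consecutive blocks of a row, we get:
\begin{equation}\label{kim}
\text{if $(a_j)_{j\ge0}$ is indiscernible over $Y\supseteq N$, then }Y\ind_NA_{\{0,\dots,k-1\}}\text{ for all }k.
\end{equation}

\begin{defn}
Let $X$ be a small tuple and write $p(x,A_0)=\tp_i(X/A_0)$. The row is \emph{$i$-good for $X$} if $\bigcup_{j\in\Q}p(x,A_j)$ is consistent.
\end{defn}

\begin{lem}\label{extract}
Suppose the row is $i$-good for $X$, and let $D$ be a small set. There are $X'$ and $(D_j)_{j\in\Q}$ such that $(a_jD_j)_{j\in\Q}$ is indiscernible over $NX'$ and $\tp_i(X'A_jD_j)=\tp_i(XA_0D)$ for all $j$.
\end{lem}

\begin{proof}
Take a realization $X'$ given by goodness, and choose each $D_j$ separately to have the required $\cL_i$-type. Extract an indiscernible sequence over $NX'$. Its first coordinates have the same type over $N$ as $(a_j)_{j\in\Q}$, so an automorphism over $N$ moves them back.
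\end{proof}

We now prove two statements that turn goodness in the reducts into consistency in $T$. The first will be used when all the $T_i$ are thin.

\begin{prop}\label{rowthin}
Suppose that $\acl_0(XA_0)$ is closed and that the row is $i$-good for $X$ for every $i\in I$. Then for every $k$ there is $X'$ with $\tp(X'A_j)=\tp(XA_0)$ for all $j<k$.
\end{prop}

\begin{proof}
Put $D=\acl_0(XA_0)$, $Y=\acl_0(XN)\subseteq D$ and $R=A_{\{0,\dots,k-1\}}$. For each $i$, Lemma \ref{extract} gives $X^i$ and $(D^i_j)_j$. The part of $D^i_j$ corresponding to $Y$ is algebraic over $NX^i$, so it does not depend on $j$. Call it $Y^i$.

By (\ref{kim}) we have $Y^i\ind_NR$, and also $D_j^i=\acl_0(Y^iA_j)$. Hence $(Y^i,D^i_0,\dots,D^i_{k-1})$ is a free system. By Lemma \ref{free}, its $\cL_0$-type over $R$ does not depend on $i$. By Lemma \ref{joint}, there is one tuple $(Y',D_0',\dots,D'_{k-1})$ that realizes, for every $i$, the $\cL_i$-type of the $i$th system over $R$. Each $D'_j$ has the same $\cL_i$-type as the closed set $D$ for all $i$, with $A_j$ corresponding to $A_0$. Lemma \ref{types} now shows that the part $X'$ of $Y'$ corresponding to $X$ is as required.
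\end{proof}

If some $T_i$ is not thin, the sets $D_j$ contain genuinely new elements. These may satisfy $\cL_0$-relations with each other that we cannot choose. The following lemma shows that such relations do not involve the new elements of $A_{\{0,1\}}$.

\begin{lem}\label{mixed}
Suppose $(a_jE_j)_{j\ge0}$ is indiscernible over $N$. Then
\[E_0E_1\ind_{A_0A_1}A_{\{0,1\}}.\]
\end{lem}

\begin{proof}
Put $\lambda=|T|^+$. By compactness, stretch the sequence so that it is indexed by $S+S'$, where $S$ has order type $\lambda$ and $S'$ has order type $\lambda^+$. The new $a_j$, placed between the two tails, still form an $M_0$-indiscernible sequence. For $s\in S$ and $t\in S'$, put $R_{st}=A_{\{s,t\}}$.

\medskip
\noindent\textbf{Claim.} $R_{st}\ind_{A_sA_t}\bigcup\{R_{s't'}:(s',t')\ne(s,t)\}$.

\medskip
By finite character, we may restrict to a finite subarray indexed by $S_0\times S_0'$. The rows of the array $(R_{st})$ form an indiscernible sequence, hence an indiscernible \emph{set} in the stable theory $T_0$. The same holds for the columns. So we may assume that $s=\max S_0$ and $t=\min S'_0$.

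Any formula involves only finitely many elements of the tails. We can therefore move the other indices of $S_0$ into $\Xi_-$, and the other indices of $S'_0$ into $\Xi_+$, without changing its truth value. This sends each of the other sets $R_{s't'}$ into $A_s$ or $A_t$. Thus the type of their union over $R_{st}$ is finitely satisfiable in $A_s\cup A_t$, and the claim follows.

Let $A_*=\bigcup_{j\in S+S'}A_j$. By the claim, the sets $R_{st}$ are independent over $A_*$, and $R_{st}\ind_{A_sA_t}A_*$. Fix finite tuples $e\subseteq E_0$ and $e'\subseteq E_1$. Let $e_s\subseteq E_s$ and $e'_t\subseteq E_t$ be their copies, and put $\bar e=(e_s)_{s\in S}$.

The tuple $\bar e$ has length $\lambda$, and there are $\lambda^+$ columns, independent over $A_*$. By local character there is $t$ with $\bar e\ind_{A_*}(R_{st})_{s\in S}$. For this $t$, the $\lambda$ sets $R_{st}$ are independent over $A_*\bar e$. By local character again, there is $s$ with $e'_t\ind_{A_*\bar e}R_{st}$. Transitivity gives $e_se'_t\ind_{A_*}R_{st}$, and then $e_se_t'\ind_{A_sA_t}R_{st}$. By indiscernibility, $ee'\ind_{A_0A_1}A_{\{0,1\}}$.
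\end{proof}

\begin{prop}\label{rowrandom}
Suppose that $1\in I$, that $T_i$ is random for all $i\ne1$, and that the row is $1$-good for $b$. Then there is $b'$ with $\tp(b'A_0)=\tp(b'A_1)=\tp(bA_0)$.
\end{prop}

\begin{proof}
Put $R=A_{\{0,1\}}$ and $D=\acl_1(bA_0)$. The set $D$ is closed, because the other theories are random.

\underline{Step 1.} We build a free system for $T_1$. Apply Lemma \ref{extract} with $i=1$ to get $b^1$ and $(D_j)_{j\in\Q}$. Put
\[Y=\acl_0\Big(\bigcup_{j<-1}D_j\Big),\qquad E_j=\acl_0(YD_j)\quad(j\ge0).\]
Then $Y$ contains $N$ and $b^1$. We enumerate the $E_j$ so that $(a_jE_j)_{j\ge0}$ is indiscernible over $Y$.

By (\ref{kim}), $Y\ind_NR$. The type of $D_0$ over $YD_1$ is finitely satisfiable in $Y$, so $E_0\ind_YE_1$. By Lemma \ref{mixed}, $E_0E_1\ind_{A_0A_1}R$. These last two facts give
\[E_1\ind_{E_0A_1}R,\quad E_1\ind_{YA_1}E_0,\quad E_0\ind_{YA_0A_1}R,\quad E_0\ind_{YA_0}A_1.\]
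By transitivity, $E_1\ind_{YA_1}RE_0$ and $E_0\ind_{YA_0}R$. So $(Y,E_0,E_1)$ is a free system.

\underline{Step 2.} We build a matching free system for each $i\ne1$. Since $\tp_0(b^1A_0D_0)=\tp_0(bA_0D)$, there are $Y^*$ and $E^*$ with
\[\tp_0(bA_0DY^*E^*)=\tp_0(b^1A_0D_0YE_0).\]
In particular $Y^*\ind_NA_0$. Recall that $A_0$ and $A_1$ have the same type over $N$ and are independent over $N$. Since $T_i$ is random, all these independences also hold in the simple theory $T_i$.

By the independence theorem over the model $N$, followed by extension, there is $Y^i\ind_NR$ with
\[\tp_i(Y^iA_0)=\tp_i(Y^iA_1)=\tp_i(Y^*A_0).\]
Using extension in $T_i$ twice more, choose $E^i_0$ and $E_1^i$ such that $\tp_i(Y^iA_jE_j^i)=\tp_i(Y^*A_0E^*)$ for $j<2$, and
\[E_0^i\ind_{Y^iA_0}R,\qquad E_1^i\ind_{Y^iA_1}RE_0^i.\]
This is a free system. By Lemma \ref{free}, it has the same $\cL_0$-type over $R$ as $(Y,E_0,E_1)$.

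\underline{Step 3.} By Lemma \ref{joint}, one tuple $(Y',E_0',E_1')$ realizes the $\cL_1$-type over $R$ of the system from Step 1 and, for each $i\neq 1$, the $\cL_i$-type over $R$ of the system from Step 2. Let $b'\subseteq Y'$ and $D'_j\subseteq E'_j$ be the parts corresponding to $b^1$ and $D_j$. Then $\tp_i(b'A_jD'_j)=\tp_i(bA_0D)$ for all $i\in I$ and $j<2$. We conclude by Lemma \ref{types}.
\end{proof}

It remains to see how thinness produces the hypothesis of Proposition \ref{rowthin}. Let $\Lambda=|T|^+\times\Q$, ordered lexicographically.

\begin{lem}\label{reflect}
Suppose all the $T_i$ are thin. Let $b$ be a finite tuple and let $(e_r)_{r\in\Lambda}$ be indiscernible over $b$. Then there is $\alpha>0$ with the following property. Put
\[\Lambda'=\{\alpha\}\times\Q,\qquad M_0=\Sk(e_r:r\notin\Lambda'),\qquad X=\cl(M_0b).\]
For every $r\in\Lambda'$, the set $\acl_0(X\cup\Sk(M_0e_r))$ is closed.
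\end{lem}

\begin{proof}
Let $M=\Sk(e_r:r\in\Lambda)$. If $|Z|\le|T|$, then applying thinness to the finite subtuples of $Z$ gives $\acl_i(MZ)=\acl_0(MZ')$ with $|Z'|\le|T|$. Iterating over all $i$, and then $\omega$ times, we get $\cl(Mb)=\acl_0(MX_0)$ with $|X_0|\le|T|$. Each element of $X_0$ lies in the closure of $b$ and the Skolem hull of finitely many $e_r$. Choose $\alpha>0$ so that $\Lambda'$ contains none of the indices used. Then $\cl(Mb)=\acl_0(MX)$.

Fix $r\in\Lambda'$ and $d\in\cl(X\cup\Sk(M_0e_r))$. There is a finite $u\subseteq\Lambda\setminus\Lambda'$ with $d\in\cl(b\cup\Sk(e_ue_r))$. Let $F$ be the finite set of $\cL^{\Sk}$-conjugates of $d$ over $be_ue_r$. Then $F\subseteq\cl(Mb)$. So there are finite sets $v$, with $u\subseteq v\subseteq\Lambda\setminus\Lambda'$, and $w\subseteq\Lambda'\setminus\{r\}$ such that
\[F\subseteq\acl_0\big(\cl(b\cup\Sk(e_v))\cup\Sk(e_ve_re_w)\big).\]
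The part of $\Lambda$ to the left of $\Lambda'$ has no last element, and the part to the right has no first element. By indiscernibility, some $\cL^{\Sk}$-automorphism fixes $be_ve_r$ and sends $e_w$ into $M_0$. It preserves the sets $F$ and $\cl(b\cup\Sk(e_v))$. Hence $F\subseteq\acl_0(X\cup\Sk(M_0e_r))$.
\end{proof}

We can now prove the preservation theorem.

\begin{thm}\label{sufficient}
Assume $(\dagger)$, and assume that every $T_i$ is NTP$_2$. If all the $T_i$ are thin, or if all but one of them are random, then $T$ is NTP$_2$.
\end{thm}

\begin{proof}
Suppose $\varphi(x,y)$ has $2$-TP$_2$. By Ramsey's theorem and compactness, it is witnessed by an array $(a_{r,j})_{r\in\Lambda,j\in\Xi}$ with mutually indiscernible rows. Let $b$ realize $\{\varphi(x,a_{r,0}):r\in\Lambda\}$. Extracting once more, we may assume that the sequence of rows is indiscernible over $b$.

Let $e_r$ consist of $a_{r,0}$ and the two tails of row $r$. If all the $T_i$ are thin, take $\Lambda'$, $M_0$ and $X$ from Lemma \ref{reflect}. Otherwise put $\Lambda'=\Lambda$, $M_0=\Sk(\emptyset)$ and $X=b$. In both cases the rows indexed by $\Lambda'$ are mutually indiscernible over $M_0$, and the sequence of these rows is indiscernible over $M_0X$. Let $A_{r,j}$ be the models attached to row $r$ over $M_0$. Note that $A_{r,0}=\Sk(M_0e_r)$.

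\medskip
\noindent\textbf{Claim.} Every row $r\in\Lambda'$ is $i$-good for $X$, for every $i\in I$.

\medskip
If not, there are an $\cL_i$-formula $\theta$ and a number $k$ such that $\theta(X,A_{r,0})$ holds and $\{\theta(x,A_{r,j}):j\in\Q\}$ is $k$-inconsistent. By indiscernibility over $M_0X$, this is then true for all $r\in\Lambda'$. The path through column $0$ is realized by $X$, so all paths are consistent by mutual indiscernibility. Thus $T_i$ has TP$_2$, a contradiction.

Fix $r\in\Lambda'$.

\underline{Case 1.} All the $T_i$ are thin. Then $\acl_0(XA_{r,0})$ is closed by Lemma \ref{reflect}, and Proposition \ref{rowthin} applies.

\underline{Case 2.} Otherwise all but one of the $T_i$ are random, and Proposition \ref{rowrandom} applies.

In either case we obtain a realization of $\varphi(x,a_{r,0})\wedge\varphi(x,a_{r,1})$. This contradicts the choice of the array.
\end{proof}

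When there is no new algebraicity at all, the same method gives a quantitative statement. An \emph{inp-pattern of depth $m$} in a tuple of variables $x$ is an array with $m$ rows as in the definition of $k$-TP$_2$, where the formula and the number $k$ may depend on the row. The \emph{burden} $\bdn_T(x)$ is the supremum of the depths of such patterns.

\begin{cor}\label{burden}
Assume $(\dagger)$. Suppose that $I$ is finite and that $\acl_i(C)=\acl_0(C)$ for all $i$ and all $C$ containing a model. If each $\bdn_{T_i}(x)$ is finite, then
\[\bdn_T(x)\le\sum_{i\in I}\bdn_{T_i}(x).\]
\end{cor}

\begin{proof}
Take an inp-pattern of larger finite depth, with mutually indiscernible rows indexed by $\Xi$, and let $b$ realize the path through column $0$. As in the claim above, the rows that are not $i$-good for $b$ give an inp-pattern in $T_i$. So there are at most $\bdn_{T_i}(x)$ of them, and some row $r$ is $i$-good for all $i$. The set $\acl_0(bA_{r,0})$ is closed. By Proposition \ref{rowthin} the formulas in row $r$ are consistent, a contradiction.
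\end{proof}

\section{The converse over a strongly minimal reduct}\label{converse}

In this section $T$ is one-sorted and $T_0$ is strongly minimal. We write $\dim$ for dimension in $T_0$, and we call a family of elements \emph{generic over $M$} if it is $\acl_0$-independent over $M$. Definition \ref{thinrandom} now takes a concrete form:
\begin{itemize}
\item $T_i$ is thin if and only if $\dim(\acl_i(Mb)/M)\le|T_i|$ for all $M\models T_i$ and finite $b$;
\item $T_i$ is random if and only if it has SU-rank one and $\acl_i(Mb)=\acl_0(Mb)$ for all $M\models T_i$ and finite $b$.
\end{itemize}
For the second point, recall that in a theory of SU-rank one, forking independence is algebraic independence.

\begin{defn}
A set $X\subseteq\MM^n$ is \emph{dense} if it is not contained in an $\cL_0$-definable set of dimension less than $n$.
\end{defn}

This is the notion of pseudo-denseness in $\MM^n$ from \cite{KTW1}.

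\begin{lem}\label{dense}
\begin{enumerate}
\item Let $M\models T_i$. An $\cL_i(M)$-definable set that contains a tuple generic over $M$ is dense.
\item A product of dense sets is dense.
\item If $i\ne j$, then a dense $\cL_i$-definable subset of $\MM^n$ meets every dense $\cL_j$-definable subset of $\MM^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Dimension is definable in $T_0$. So if the set is contained in an $\cL_0$-definable set of dimension less than $n$, it is contained in one that is defined over $M$.

(2) Let $X\subseteq\MM^n$ and $X'\subseteq\MM^m$ be dense, and let $Y\supseteq X\times X'$ be $\cL_0$-definable. The points over which the fibre of $Y$ has dimension $m$ form an $\cL_0$-definable set containing $X$. This set has dimension $n$, so $\dim Y=n+m$.

(3) Otherwise interpolation gives two disjoint $\cL_0$-definable subsets of $\MM^n$ of dimension $n$. But $\MM^n$ has Morley degree one.
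\end{proof}

We now recover, in general, the two ingredients of Section \ref{first}.

\begin{defn}
A \emph{dense dividing family} for $T_i$ consists of an $\cL_i$-formula $\theta(z,w)$, with $z$ a finite tuple, and parameters $(c_j)_{j<\omega}$ such that every $\theta(\MM,c_j)$ is dense and $\{\theta(z,c_j):j<\omega\}$ is $l$-inconsistent for some $l$.
\end{defn}

Density is preserved by $\cL_i$-automorphisms. So any dense $\cL_i$-formula that divides in $T_i$ gives such a family. In particular, there is one if $T_i$ does not have SU-rank one: in that case some infinite definable subset of $\MM$ divides, and infinite subsets of $\MM$ are dense.

\begin{lem}\label{thick}
Suppose $T_i$ is not thin.
\begin{enumerate}
\item There are an $\cL_i$-formula $\psi(u,x,y)$, with $u$ a single variable, a number $k$, and parameters $(a_n)_{n<\omega}$ such that $\psi$ always has at most $k$ solutions in $u$, and for every finite $s\subseteq\omega$ the set
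\[U_s=\Big\{(u_n)_{n\in s}:\exists x\bigwedge_{n\in s}\psi(u_n,x,a_n)\Big\}\]
is dense.
\item $T_i$ has a dense dividing family.
\end{enumerate}
\end{lem}

\begin{proof}
There are $M\models T_i$, a finite tuple $b$, and a set $W\subseteq\acl_i(Mb)$ of size $|T_i|^+$ that is generic over $M$.

(1) By the pigeonhole principle, there are distinct $u_n\in W$, tuples $a_n$ in $M$, a formula $\psi$ and a number $k$ such that $\psi(u,b,a_n)$ has at most $k$ solutions, one of which is $u_n$. We incorporate this bound into $\psi$. Then $U_s$ is dense by Lemma \ref{dense}(1).

(2) We may assume that $T_i$ has SU-rank one, so that $\acl_i$ is a pregeometry. The $\acl_i$-closure of a finite set has size at most $|T_i|$. Hence $W$ contains a tuple $\bar u$ of length $|b|+1$ that is $\acl_i$-independent over $\emptyset$. Over $M$, its $\acl_i$-dimension is at most $|b|$. So some formula in $\tp_i(\bar u/M)$ divides over $\emptyset$, and this formula is dense by Lemma \ref{dense}(1).
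\end{proof}

\begin{prop}\label{necessary}
Let $1,2\in I$. If $T_1$ is not thin and $T_2$ is not random, then $T$ has TP$_2$.
\end{prop}

\begin{proof}
Take $\psi$ and $(a_n)$ for $T_1$ as in Lemma \ref{thick}(1). For a finite $s\subseteq\omega$ and a tuple of variables $v=(v_n)_{n\in s}$, let $\psi_s(v,x)$ be $\bigwedge_{n\in s}\psi(v_n,x,a_n)$. Up to parameters, this formula depends only on $|s|$.

\underline{Case 1.} $T_2$ does not have SU-rank one. Let $\theta(z,c_j)$ be a dense dividing family for $T_2$. Choose disjoint sets $s_r\subseteq\omega$ ($r<\omega$) of size $|z|$, and put
\[\Phi_{r,j}(x):\quad\exists z\,\big(\psi_{s_r}(z,x)\wedge\theta(z,c_j)\big).\]
For fixed $x$ and $r$ there is a uniformly bounded number of candidates for $z$, and each satisfies a bounded number of the formulas $\theta(z,c_j)$. So the rows are $k'$-inconsistent for a fixed $k'$.

Now let $f:\omega\to\omega$ and $h<\omega$, and put $s=\bigcup_{r<h}s_r$. The $\cL_1$-definable set $U_s$ and the $\cL_2$-definable set $\prod_{r<h}\theta(\MM,c_{f(r)})$ are dense, so they meet by Lemma \ref{dense}. Hence $\{\Phi_{r,f(r)}(x):r<h\}$ is consistent.

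\underline{Case 2.} There are $M\models T_2$, a finite tuple $b$ and an element $d\in\acl_2(Mb)\setminus\acl_0(Mb)$. We may assume that $b$ is generic over $M$, and then so is $bd$. Choose $\chi(v,z)\in\tp_2(bd/M)$ with a bounded number of solutions in $z$ for each $v$. It is dense by Lemma \ref{dense}(1).

This time we take a dense dividing family $\theta(z_1,\dots,z_m,c_j)$ for $T_1$, which exists by Lemma \ref{thick}(2). Choose disjoint sets $s_{r,t}\subseteq\omega$ ($r<\omega$, $1\le t\le m$) of size $|b|$, and put
\[\Phi_{r,j}(x):\quad\exists v_1z_1\dots v_mz_m\Big(\bigwedge_{t}\big(\psi_{s_{r,t}}(v_t,x)\wedge\chi(v_t,z_t)\big)\wedge\theta(z_1,\dots,z_m,c_j)\Big).\]
For fixed $x$ and $r$ there is again a uniformly bounded number of candidates for $(z_1,\dots,z_m)$. So the rows are $k'$-inconsistent for a fixed $k'$.

Given $f$ and $h$, let $s$ be the union of the $s_{r,t}$ with $r<h$, and work with variables $v_{r,t},z_{r,t}$ for $r<h$. The $\cL_1$-definable set $U_s\times\prod_{r<h}\theta(\MM,c_{f(r)})$ is dense. So is the $\cL_2$-definable set given by $\bigwedge_{r,t}\chi(v_{r,t},z_{r,t})$. They meet by Lemma \ref{dense}, so $\{\Phi_{r,f(r)}(x):r<h\}$ is consistent.

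In both cases the $\Phi_{r,j}$ are instances of a single formula, which therefore has $k'$-TP$_2$.
\end{proof}

\begin{thm}\label{main}
Let $T$ be an interpolative fusion of $(T_i)_{i\in I}$ over a strongly minimal theory $T_0$. Then $T$ is NTP$_2$ if and only if every $T_i$ is NTP$_2$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item every $T_i$ is thin over $T_0$;
\item all but one of the $T_i$ are random over $T_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{sufficient}. Conversely, suppose $T$ is NTP$_2$. Then so are its reducts $T_i$. If some $T_i$ is not thin, then all the others are random by Proposition \ref{necessary}.
\end{proof}

A theory is simple exactly when it is NTP$_2$ and NSOP$_1$. So Theorem \ref{main} also decides the simplicity of any such fusion that is known to be NSOP$_1$, for instance by the results of \cite{KTW2}.

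\section{Examples}\label{examples}

We begin with the case where $T_0$ is the theory of an infinite set. By a theorem of Winkler \cite{Win}, the union of two model complete theories in disjoint languages has a model companion if both eliminate $\exists^\infty$. By Fact \ref{companion}, its completions are interpolative fusions. Model completeness can always be arranged by Morleyization.

\begin{cor}\label{predicate}
Let $T_1$ be a complete one-sorted theory with infinite models that eliminates $\exists^\infty$.
\begin{enumerate}
\item Every completion of the expansion of $T_1$ by a generic predicate, or by a generic relation of any arity, is NTP$_2$ if and only if $T_1$ is NTP$_2$.
\item A completion of the expansion of $T_1$ by a generic linear order is NTP$_2$ if and only if $T_1$ is NTP$_2$ and $|\acl_1(Mb)\setminus M|\le|T_1|$ for all $M\models T_1$ and finite $b$.
\end{enumerate}
\end{cor}

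\begin{proof}
The theory of a generic relation on a pure set has SU-rank one and trivial algebraic closure, so it is random. The theory of dense linear orders is NTP$_2$ and thin, but not random. Apply Theorem \ref{main}, recalling that random theories are thin.
\end{proof}

Part (1) establishes the preservation of NTP$_2$ asserted in \cite[Theorem 7.3]{Ch}, with no assumption on algebraic closure. Part (2) justifies the remark about trees in Section \ref{first}. It also shows that a generic order produces TP$_2$ on every expansion of an infinite group that eliminates $\exists^\infty$, since $\acl_1(Mb)$ contains the coset $bM$.

\begin{exam}[Generic subspaces]
Let $T_0$ be the theory of infinite $\FF$-vector spaces. Let $T_2$ add a predicate $G$ for a subspace of infinite dimension and codimension. The theory $T_2$ is stable and its algebraic closure is the linear span, so it is thin. It is not random, since the cosets of $G$ are infinite and divide. Hence a fusion of $T_1$ and $T_2$ is NTP$_2$ if and only if $T_1$ is NTP$_2$ and $\acl_1(Mb)$ always has linear dimension at most $|T_1|$ over $M$.

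If $T_1$ expands a field of characteristic $p$ and $\FF=\FF_p$, this condition fails. Indeed, for $b\notin M$ the elements $(b+a)^{-1}$, $a\in M$, are linearly independent over the subspace $M$. This recovers the fact from \cite{dE} that generic additive subgroups produce TP$_2$.
\end{exam}

\begin{exam}[Generic submodules]
With the same $T_0$, let $T_2$ be the theory of a pure vector space with a dense-codense generic submodule $G$, as in \cite{BEV}. It is stable, and it is not random because of the cosets of $G$. Given a model $M$ and a finite tuple $b$, adding finitely many elements of $G$ to the span of $Mb$ gives a $G$-independent subspace. Such a subspace is algebraically closed by \cite[Section 3]{BEV}, so $T_2$ is thin.

The criterion of the previous example therefore applies unchanged to every interpolative fusion of $T_1$ and $T_2$. The standing hypothesis of \cite{BEV}, that algebraic closure in $T_1$ is the linear span, is a special case of thinness. Thinness is exactly the weakening of that hypothesis under which NTP$_2$ survives.
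\end{exam}

\begin{exam}[Fields]
Let $T_0$ be a theory of algebraically closed fields. The completions of ACVF, DCF$_0$ and ACFA are NTP$_2$. In each of them, $\acl_i(Mb)$ has at most countable transcendence degree over $M$, so they are thin. Thus every interpolative fusion of any number of these theories over $T_0$ is NTP$_2$. For $n$ independent valuations, Corollary \ref{burden} shows that the field has burden at most $n$, as was proved by Johnson \cite{Jo}.

The outcome depends on the reduct. A field is not thin over its multiplicative group: in characteristic zero, say, the elements $b+a$, $a\in M$, are multiplicatively independent over $M$. So fusing an algebraically closed field of characteristic zero, over its multiplicative group, with any non-random expansion of that group gives TP$_2$.
\end{exam}

\noindent\textbf{Question.} What is the exact criterion over an arbitrary stable $T_0$? Two theories that are not thin may then add algebraic elements in orthogonal parts of $T_0$, so the conditions of Theorem \ref{main} have to be localized. For superstable $T_0$, is it enough to impose them separately on each regular type?

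\begin{thebibliography}{99}

\bibitem{AKLL} J.~Ahn, J.~Kim, H.~Lee and J.~Lee, \emph{Preservation of NATP}, arXiv:2209.08753.

\bibitem{BEV} A.~Berenstein, C.~d'Elb\'ee and E.~Vassiliev, \emph{Vector spaces with a dense-codense generic submodule}, arXiv:2204.10758.

\bibitem{BK} A.~Berenstein and H.-J.~Kim, \emph{Dense codense predicates and the NTP$_2$}, Math. Log. Q. 62 (2016).

\bibitem{ChPi} Z.~Chatzidakis and A.~Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic 95 (1998).

\bibitem{Ch} A.~Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014).

\bibitem{CH} A.~Chernikov and M.~Hils, \emph{Valued difference fields and NTP$_2$}, Israel J. Math. 204 (2014).

\bibitem{Chi} L.~Chini, \emph{Model theory of generic vector space endomorphisms IV: Preservation of NATP}, arXiv:2607.19564.

\bibitem{dE} C.~d'Elb\'ee, \emph{Generic expansions by a reduct}, J. Math. Log. 21 (2021).

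\bibitem{dPKM} T.~de Piro, B.~Kim and J.~Millar, \emph{Constructing the hyperdefinable group from the group configuration}, J. Math. Log. 6 (2006); arXiv:math/0508583.

\bibitem{Jo} W.~Johnson, \emph{Fun with fields}, Ph.D. thesis, University of California, Berkeley, 2016.

\bibitem{Kim} J.~Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.

\bibitem{KTW1} A.~Kruckman, C.-M.~Tran and E.~Walsberg, \emph{Interpolative fusions}, J. Math. Log. 21 (2021).

\bibitem{KTW2} A.~Kruckman, C.-M.~Tran and E.~Walsberg, \emph{Interpolative fusions II: Preservation results}, preprint, 2022.

\bibitem{Mo} S.~Montenegro, \emph{Pseudo real closed fields, pseudo $p$-adically closed fields and NTP$_2$}, Ann. Pure Appl. Logic 168 (2017).

\bibitem{Win} P.~Winkler, \emph{Model-completeness and Skolem expansions}, in Model Theory and Algebra, Lecture Notes in Math. 498, Springer, 1975.

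\end{thebibliography}

\end{document}
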